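\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{amsmath, amssymb, amsthm, enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}

\title{Counterexamples to Nash-Williams' degree sequence conjecture for digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We disprove the 1975 conjecture of Nash-Williams that Chv\'atal's degree sequence theorem extends to strongly connected digraphs. For every $n\ge 9$ we construct an $n$-vertex digraph that satisfies its hypotheses, has no cycle longer than $\frac{n+7}2$, and has two vertices lying on no common cycle.
\\
Further, the conjecture fails even for strongly $(\lfloor\frac n2\rfloor-5)$-connected digraphs, which is best possible up to the additive constant. In fact, Hamiltonicity is NP-complete for digraphs that satisfy the hypotheses and are strongly $(\frac n2-n^{\alpha})$-connected, for any fixed $\alpha\in(0,1)$.
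\\
Finally, we show that if the connectivity is linear in $n$, then the hypotheses do give a cycle of length $(1-o(1))n$.
\end{abstract}

\section{Introduction}

Which degree sequences force a Hamilton cycle? By Dirac's theorem~\cite{dirac}, a graph on $n\ge3$ vertices is Hamiltonian if all its degrees are at least $\frac n2$, and P\'osa~\cite{posa} showed that many of the degrees may be smaller. Chv\'atal~\cite{chvatal} found the best possible monotone condition: a graph with degrees $d_1\le\dots\le d_n$ is Hamiltonian if for each $i<\frac n2$ we have $d_i\ge i+1$ or $d_{n-i}\ge n-i$.

Dirac's theorem carries over to digraphs. Ghouila-Houri~\cite{gh} proved that an $n$-vertex digraph has a directed Hamilton cycle if all its in- and out-degrees are at least $\frac n2$. In 1975, Nash-Williams proposed that Chv\'atal's theorem carries over as well. Write $d_1^+\le\dots\le d_n^+$ for the out-degrees of a digraph and $d_1^-\le\dots\le d_n^-$ for its in-degrees, the two sequences being sorted separately.

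\begin{conjecture}[Nash-Williams \cite{nw}]\label{conj}
Let $D$ be a strongly connected digraph on $n\ge 3$ vertices such that for every $1\le i<\frac n2$,
\begin{enumerate}[(i)]
\item $d_i^+\ge i+1$ or $d^-_{n-i}\ge n-i$, and
\item $d_i^-\ge i+1$ or $d^+_{n-i}\ge n-i$.
\end{enumerate}
Then $D$ has a Hamilton cycle.
\end{conjecture}

We call a digraph \emph{admissible} if it satisfies all hypotheses of Conjecture~\ref{conj}, including strong connectivity.

The main evidence for the conjecture is an approximate version due to K\"uhn, Osthus and Treglown~\cite{kot}. They proved that for every $\beta>0$, a large digraph is Hamiltonian if (i) is strengthened to `$d_i^+\ge i+\beta n$ or $d^-_{n-i-\beta n}\ge n-i$', and (ii) is strengthened in the same way. Christofides, Keevash, K\"uhn and Osthus~\cite{ckko} then replaced $i+\beta n$ with $\min\{i+\beta n,\frac n2\}$. The exact conjecture is listed as open in the survey~\cite{ko}, and we are not aware of an earlier counterexample. It has also been asked whether its hypotheses at least guarantee a cycle through any two given vertices (see~\cite{bt,kot}).

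We show that the answer to this question is no, and that a longest cycle can miss about half of the vertices.

\begin{theorem}\label{short}
For every $n\ge 9$ there is an admissible digraph on $n$ vertices in which every cycle has length at most $\frac{n+7}2$, and in which some two vertices lie on no common cycle.
\end{theorem}

So Conjecture~\ref{conj} is false. Removing the error terms from the theorem of~\cite{kot} can cost not just a few vertices of the cycle, but almost half of them. Our construction also gives a counterexample on eight vertices, which is quickly checked by hand (see Remark~\ref{eight}).

The digraphs from Theorem~\ref{short} have a vertex whose deletion destroys strong connectivity. Could the conjecture be saved by asking for higher connectivity? A strongly $\frac n2$-connected digraph is Hamiltonian by Ghouila-Houri's theorem, without any use of (i) and (ii). It turns out that these two conditions lower the threshold by at most a constant.

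\begin{theorem}\label{connected}
For every $n\ge 12$ there is an admissible, strongly $(\lfloor \frac n2\rfloor-5)$-connected digraph on $n$ vertices that has no Hamilton cycle.
\end{theorem}

One might still hope to repair the conjecture by listing the exceptions. Unless P${}={}$NP, no such list can be recognised in polynomial time.

\begin{theorem}\label{hard}
For every $\alpha\in(0,1)$, it is NP-complete to decide whether an admissible, strongly $(\frac n2-n^\alpha)$-connected digraph on $n$ vertices has a Hamilton cycle.
\end{theorem}

On the other hand, the features of Theorems~\ref{short} and~\ref{connected} cannot occur together. The following result is close in spirit to~\cite{kot}, and we include a short direct proof.

\begin{theorem}\label{almost}
For every $\eta\in(0,1)$ there is $n_0$ such that every admissible, strongly $\eta n$-connected digraph on $n\ge n_0$ vertices has a cycle of length at least $(1-\eta)n$.
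\end{theorem}

Some of our tools are related to the work of Stein and Z\'arate-Guer\'en~\cite{sz} on antidirected subgraphs. They turn a degree condition into a matching whose edges are linked by antidirected walks, and apply this in a reduced graph. They also repair deficient degrees by gluing a digraph to reversed copies of itself, in such a way that the subgraph found in the glued digraph can be traced back to the original one. We use a matching in a reduced digraph for Theorem~\ref{almost}, and a reversed copy for Theorem~\ref{short}.

Section~\ref{sketch} outlines the proofs and Section~\ref{prelim} fixes notation and tools. Section~\ref{match} contains two lemmas on matchings. Theorem~\ref{short} is proved in Section~\ref{secshort}, Theorems~\ref{connected} and~\ref{hard} in Section~\ref{secconn}, and Theorem~\ref{almost} in Section~\ref{secalmost}. We close with open problems in Section~\ref{conclusion}.

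\section{Proof sketches}\label{sketch}

\paragraph{Split matchings.}
Split each vertex of a digraph into an out-copy and an in-copy. This gives a bipartite graph whose walks are the antidirected walks of the digraph. The degree sequences depend only on this bipartite graph, and a Hamilton cycle is one of its perfect matchings. Conditions (i) and (ii) are strong enough to let us enlarge a matching by switching along antidirected walks. They do not prevent these switches from closing short cycles.

\paragraph{Sketch of the proof of Theorem~\ref{short}.}
We first ignore (ii), and build a digraph $H$ that satisfies (i) for all indices and has a vertex $r$ sending an edge to every other vertex. Apart from two vertices, $H$ consists of two cliques, and no cycle meets both cliques. We then glue $H$ at $r$ to a reversed copy, and add all edges from the reversed copy to $H$. One half now provides (i) and the other provides (ii). Any cycle of the result restricts to a cycle in each half it visits, so it misses two of the four cliques.

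\paragraph{Sketch of the proofs of Theorems~\ref{connected} and~\ref{hard}.}
We use matchings that are \emph{rigid}: each of their edges is forced, because every alternative either has an occupied tail or closes a cycle. Edges of these two kinds raise the degrees but cannot be used. This lets us hide an arbitrary Hamilton path problem in a digraph with a suitable degree sequence. Padding with universal vertices then raises the connectivity.

\paragraph{Sketch of the proof of Theorem~\ref{almost}.}
We regularise the digraph and use antidirected walks to find an almost perfect split matching in the reduced digraph. It yields a small number of paths that cover almost all vertices. We join them through a random set of vertices that was put aside beforehand.

\section{Preliminaries}\label{prelim}

\subsection{Notation}

Digraphs have no loops or parallel edges, but may contain both $xy$ and $yx$. The edge $xy$ goes from its \emph{tail} $x$ to its \emph{head} $y$. All paths and cycles are directed, and $c(D)$ denotes the length of a longest cycle of $D$. A \emph{clique} is a set of vertices spanning all possible edges in both directions. The \emph{reverse} of $D$ is obtained by reversing every edge. We call $D$ \emph{strongly $k$-connected} if it has more than $k$ vertices and stays strongly connected after deleting any set of fewer than $k$ vertices.

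\subsection{The degree conditions}

We will usually check (i) in the following equivalent form:
\begin{equation}\label{count}
\parbox{0.85\linewidth}{at most $i-1$ vertices have out-degree at most $i$, or at least $i+1$ vertices have in-degree at least $n-i$.}
\end{equation}
Note that (ii) for $D$ is the same as (i) for the reverse of $D$. The next lemma says that admissible digraphs have no large sparse pairs.

\begin{lemma}\label{sparse}
Let $D$ be an admissible digraph on $n$ vertices and let $q\ge3$. Let $X,Y\subseteq V(D)$ be such that each vertex of $X$ has at most $q$ out-neighbours in $Y$, and each vertex of $Y$ has at most $q$ in-neighbours in $X$. Then $|X|+|Y|\le n+3q$.
\end{lemma}

\begin{proof}
Otherwise there is an integer $i\ne\frac n2$ with $n-|Y|+q<i<|X|-q$. All vertices of $X$ have out-degree less than $i$, and all vertices of $Y$ have in-degree less than $n-i$. As $|X|>i$ and $|Y|>n-i$, we obtain $d_i^+<i$ and $d^-_{n-i}<n-i$. This contradicts (i) at index $i$ if $i<\frac n2$, and (ii) at index $n-i$ if $i>\frac n2$.
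\end{proof}

\subsection{Diregularity}

This subsection is only needed for Theorem~\ref{almost}. The \emph{density} of an ordered pair $(A,B)$ of disjoint vertex sets is the number of edges from $A$ to $B$ divided by $|A||B|$. The pair is \emph{$\varepsilon$-regular} if its density differs by less than $\varepsilon$ from that of $(X,Y)$ whenever $X\subseteq A$, $Y\subseteq B$, $|X|>\varepsilon|A|$ and $|Y|>\varepsilon|B|$.

Suppose such a pair has density at least $d$, and let $Y\subseteq B$ with $|Y|>\varepsilon|B|$. Then all but at most $\varepsilon|A|$ vertices of $A$ have at least $(d-\varepsilon)|Y|$ out-neighbours in $Y$. We call these vertices \emph{typical to $Y$}. We use the regularity lemma of Alon and Shapira~\cite{as} in its degree form (see~\cite{kot}).

\begin{lemma}\label{direg}
For every $\varepsilon\in(0,1)$ there are $t_0$ and $n_0$ such that the following holds for each $d\in[0,1]$ and each digraph $D$ on $n\ge n_0$ vertices. There are a partition $V_0,V_1,\dots,V_t$ of $V(D)$ and a spanning subdigraph $D'$ such that
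\begin{itemize}
\item $t\le t_0$, $|V_0|\le\varepsilon n$ and $|V_1|=\dots=|V_t|$,
\item each vertex is the tail of at most $(d+\varepsilon)n$ edges of $E(D)\setminus E(D')$, and the head of at most $(d+\varepsilon)n$ such edges,
\item $D'$ has no edge inside any of the clusters $V_1,\dots,V_t$, and
\item in $D'$, each ordered pair of distinct clusters is $\varepsilon$-regular, with density $0$ or at least $d$.
\end{itemize}
\end{lemma}

The \emph{reduced digraph} has the clusters $V_1,\dots,V_t$ as its vertices, and the pairs of positive density in $D'$ as its edges.

\section{Split matchings}\label{match}

The following notion is a relative of the antimatchings from~\cite{sz}. Since we are looking for directed paths and cycles, we allow a vertex to be used once as a tail and once as a head.

\begin{definition}[split matching]
A \emph{split matching} is a set of edges with pairwise distinct tails and pairwise distinct heads.
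\end{definition}

A split matching $M$ in a digraph on $t$ vertices partitions the vertex set into cycles and exactly $t-|M|$ paths, some of which may be single vertices. Our first lemma is K\H onig's theorem in this language. As in~\cite{sz}, one considers the vertices that can be reached by antidirected walks.

\begin{lemma}\label{konig}
Every digraph $R$ on $t$ vertices has a split matching $M$ and sets $O,T\subseteq V(R)$ such that no edge goes from $O$ to $T$, and $|O|+|T|=2t-|M|$.
\end{lemma}

\begin{proof}
Let $M$ be a largest split matching. Consider the antidirected walks $x_0y_1x_1\dots y_\ell x_\ell$, with $\ell\ge0$, in which $x_0$ is not a tail of $M$, and $x_{j-1}y_j\in E(R)\setminus M$ and $x_jy_j\in M$ for all $j$. Let $O$ be the set of their last vertices, and let $I$ be the set of all out-neighbours of vertices in $O$.

Let $xy$ be an edge with $x\in O$. Then $y$ is a head of $M$, since otherwise we could enlarge $M$ by switching along a shortest walk to $x$ and adding $xy$. Moreover, the edge of $M$ with head $y$ has its tail in $O$. So $M$ gives a bijection between $I$ and the tails of $M$ in $O$. All $t-|M|$ vertices that are not tails of $M$ lie in $O$, and thus $|O|=|I|+t-|M|$. Take $T=V(R)\setminus I$.
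\end{proof}

For the counterexamples we need split matchings that leave no room for switching.

\begin{definition}[rigid split matching]
A split matching $\{a_1b_1,\dots,a_\ell b_\ell\}$ is \emph{rigid}, in this order, if for each $h$, every in-neighbour $z\neq a_h$ of $b_h$ satisfies one of the following:
\begin{enumerate}[(a)]
\item $z=a_j$ for some $j<h$, or
\item the edges $a_jb_j$ with $j<h$ contain a path from $b_h$ to $z$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{rigid}
Let $M$ be a rigid split matching, and let $P$ be a Hamilton path whose first vertex is not a head of $M$. Then $M\subseteq E(P)$.
\end{lemma}

\begin{proof}
Suppose $a_jb_j\in E(P)$ for all $j<h$, and let $z$ be the predecessor of $b_h$ on~$P$. Option (a) is impossible, as the successor of $a_j$ is $b_j\ne b_h$. Option (b) is impossible, as $P$ contains no cycle. So $z=a_h$, and the lemma follows by induction.
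\end{proof}

\section{Short cycles: The proof of Theorem~\ref{short}}\label{secshort}

We first describe the pieces we will glue.

\begin{definition}[half]\label{defhalf}
A \emph{half} is a strongly connected digraph $H$ on $m\ge2$ vertices, with a root $r$, such that
\begin{enumerate}[(a)]
\item $r$ sends an edge to every other vertex, and
\item for each $1\le i\le m-1$, the degrees of $H$ satisfy $d_i^+\ge i+1$ or $d^-_{m-i}\ge m-i$.
\end{enumerate}
\end{definition}

The use of a reversed copy in the next lemma is inspired by~\cite{sz}. Joining two parts completely in one direction is familiar from the extremal examples for Conjecture~\ref{conj} (see~\cite{bt,kot}).

\begin{lemma}\label{glue}
Let $H_1$ and $H_2$ be halves of orders $m_1$ and $m_2$, with $|m_1-m_2|\le1$. Then there is an admissible digraph $D\supseteq H_1$ on $m_1+m_2-1$ vertices with
$$c(D)\le c(H_1)+c(H_2)-1.$$
Moreover, two non-root vertices of $H_1$ lie on a common cycle of $D$ only if they lie on a common cycle of $H_1$.
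\end{lemma}

\begin{proof}
Take disjoint copies of $H_1$ and of the reverse of $H_2$, and identify their roots to a single vertex $r$. Let $U_1$ and $U_2$ be the sets of the remaining vertices of the two copies. Obtain $D$ by adding all edges from $U_2$ to $U_1$. Then $D$ is strongly connected and has $n=m_1+m_2-1$ vertices. Observe that
\begin{equation}\label{dom}
\text{each vertex of $U_2$ sends an edge to each vertex of $V(H_1)=U_1\cup\{r\}$.}
\end{equation}

Reversing $D$ has the same effect as exchanging the roles of $H_1$ and $H_2$. So, in order to see that $D$ is admissible, it suffices to check~\eqref{count}.

Let $i<\frac n2$. Since $n\le 2m_1$, we have $i\le m_1-1$, and so Definition~\ref{defhalf}(b) applies to $H_1$ at index $i$. First suppose that at most $i-1$ vertices have out-degree at most $i$ in $H_1$. Then the same holds in $D$, because by~\eqref{dom}, the vertices of $U_2$ have out-degree at least $m_1>i$. Otherwise, at least $i+1$ vertices have in-degree at least $m_1-i$ in $H_1$. By~\eqref{dom}, their in-degree in $D$ is at least $m_1-i+|U_2|=n-i$. This proves~\eqref{count}.

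Now let $C$ be a cycle of $D$. No edge goes from $U_1$ to $U_2$. So if $C$ avoids $r$, then it lies inside $U_1$ or inside $U_2$, and there is nothing more to show. If $C$ contains $r$, then the path $C-r$ consists of a path in $U_2$ followed by a path in $U_1$, one of which may be empty. If the path in $U_1$ is not empty, it ends in an in-neighbour of $r$, and by Definition~\ref{defhalf}(a) it starts in an out-neighbour of $r$. So together with $r$, it forms a cycle of $H_1$. This proves the last assertion of the lemma, and shows that $|V(C)\cap U_1|\le c(H_1)-1$. By symmetry, $|V(C)\cap U_2|\le c(H_2)-1$, and the bound on $c(D)$ follows.
\end{proof}

Next, we find halves without long cycles.

\begin{lemma}\label{half}
For each $m\ge5$ there is a half $H$ on $m$ vertices such that $c(H)\le\lfloor\frac m2\rfloor+2$ and some two non-root vertices lie on no common cycle.
\end{lemma}

\begin{proof}
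Set $b=\lfloor \frac m2\rfloor$ and $a=m-2-b$, and note that $1\le a\le b-1$. The vertex set of $H$ consists of a set $A$ of size $a$, a set $B$ of size $b$, a vertex $g$ and the root $r$. Make $A\cup\{r\}$ and $B\cup\{g\}$ cliques. Then add all edges from $A$ to $g$, all edges from $r$ to $B\cup\{g\}$, and the edge $gr$. The digraph $H$ is strongly connected and satisfies Definition~\ref{defhalf}(a). Its degrees are as follows.
\begin{center}
\begin{tabular}{l|cccc}
 & $A$ & $r$ & $B$ & $g$\\ \hline
out-degree & $a+1$ & $m-1$ & $b$ & $b+1$\\
in-degree & $a$ & $a+1$ & $b+1$ & $m-1$
\end{tabular}
\end{center}
All out-degrees are at least $a+1$, so $d_i^+\ge i+1$ for $i\le a$. The second row shows that $d_j^-\ge j$ for all $j\le b+1$. As $m-i\le b+1$ for $i\ge a+1$, this verifies Definition~\ref{defhalf}(b).

We claim that
\begin{equation}\label{AB}
\text{no cycle of $H$ meets both $A$ and $B$.}
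\end{equation}
Indeed, every edge leaving $B$ ends in $g$, and every edge entering $A$ starts in $r$. So each path from $B$ to $A$ passes through both $g$ and $r$. As no edge goes from $A$ to $B$, each path from $A$ to $B$ passes through at least one of $g$ and $r$. Hence two such paths are never internally disjoint, which proves~\eqref{AB}. In particular, $c(H)\le b+2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{short}]
Let $m_1=\lceil\frac{n+1}2\rceil$ and $m_2=\lfloor\frac{n+1}2\rfloor$. Both are at least $5$, so Lemma~\ref{half} provides halves of these orders. By Lemma~\ref{glue}, there is an admissible digraph $D$ on $n$ vertices that has two vertices on no common cycle, and satisfies
$$c(D)\le \Big(\frac{m_1}2+2\Big)+\Big(\frac{m_2}2+2\Big)-1=\frac{n+7}2.$$
This is the desired digraph.
\end{proof}

\begin{remark}\label{eight}
A clique is a half. Gluing the five-vertex half from Lemma~\ref{half} to a clique on four vertices gives a counterexample on eight vertices. Its out-degree and in-degree sequences are
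$$(2,2,2,3,7,7,7,7)\qquad\text{and}\qquad(3,3,3,4,5,6,6,7).$$
Here (i) holds because $d_1^+=2$, $d_6^-=6$ and $d_5^-=5$, and (ii) holds because $d_5^+=7$. So Conjecture~\ref{conj} fails for every $n\ge8$.
\end{remark}

\section{High connectivity: The proofs of Theorems~\ref{connected} and~\ref{hard}}\label{secconn}

We start by reducing both theorems to statements about Hamilton paths.

\begin{definition}[seed]
A \emph{seed} is a digraph on $m\ge2$ vertices such that for each $1\le j\le m$, at least one of the following holds:
\begin{enumerate}
\item[(S1)] at most $j-1$ vertices have out-degree less than $j$;
\item[(S2)] at least $j$ vertices have in-degree at least $m-j$.
\end{enumerate}
\end{definition}

The next lemma pads a seed with universal vertices and an independent set. Such padding is a standard device for undirected graphs (compare~\cite{chvatal,dhk}).

\begin{lemma}\label{pad}
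Let $S$ be a seed on $m$ vertices, let $k\in\{m-1,m\}$ and let $s\ge1$ be an integer. Then there is an admissible, strongly $s$-connected digraph $D$ on $n=m+k+2s-1$ vertices that has a Hamilton cycle if and only if $S$ has a Hamilton path.
\end{lemma}

\begin{proof}
Add to $S$ a clique $K$ of size $k$, together with all edges from $K$ to $S$. Next, add a set $I$ of $s-1$ isolated vertices. Finally, add a clique $U$ of size $s$ and join it to all other vertices in both directions. Call the result $D$. Deleting fewer than $s$ vertices leaves a vertex of $U$, so $D$ is strongly $s$-connected.

Suppose $D$ has a Hamilton cycle. Deleting $U$ from it leaves at most $s$ paths, of which $s-1$ are the vertices of $I$. So a single path covers $K\cup V(S)$. Since no edge goes from $S$ to $K$, this path ends with a Hamilton path of $S$. Conversely, a Hamilton path of $S$ extends to a path covering $K\cup V(S)$. The vertices of $U$ link this path and the vertices of $I$ into a Hamilton cycle.

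It remains to check (i) and (ii) for each $i<\frac n2$. All in- and out-degrees are at least $s$, so we may assume that $i\ge s$. Set $j=i-s+1$. From $2i\le n-1\le 2k+2s-1$ we obtain $i\le k+s-1$, and thus $1\le j\le k\le m$.

Each of the $k+s\ge i+1$ vertices of $K\cup U$ has out-degree at least $n-s\ge n-i$. This proves (ii). As $n-i>i$, it also shows that all vertices of out-degree at most $i$ lie in $I\cup V(S)$.

A vertex of $S$ has out-degree at most $i$ in $D$ exactly if its out-degree in $S$ is less than $j$. So if (S1) holds for $j$, then at most $(s-1)+(j-1)=i-1$ vertices of $D$ have out-degree at most $i$. If (S2) holds for $j$, then at least $j$ vertices of $S$ have in-degree at least $m-j+k+s=n-i$ in $D$. Together with $U$, this gives $j+s=i+1$ vertices of in-degree at least $n-i$. In either case we have~\eqref{count}, which proves (i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{connected}]
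Let $S$ be the digraph on $\{u,x,y,z,w,w'\}$ given by the following table.
\begin{center}
\begin{tabular}{l|cccccc}
vertex & $u$ & $x$ & $y$ & $z$ & $w$ & $w'$\\ \hline
out-neighbours & $z$ & $y,z$ & $x,w,w'$ & $y,w,w'$ & $z,w'$ & $z,w$\\
in-degree & $0$ & $1$ & $2$ & $4$ & $3$ & $3$
\end{tabular}
\end{center}
Then (S1) holds for $j=1,2$ and (S2) holds for $j=3,4,5,6$. So $S$ is a seed.

A Hamilton path of $S$ would have to start with the edge $uz$. The split matching $\{yx,zy\}$ is rigid, so by Lemma~\ref{rigid}, the path would start with $uzyx$. But both out-neighbours of $x$ have then been used. Hence $S$ has no Hamilton path.

Now apply Lemma~\ref{pad} with $s=\lfloor\frac n2\rfloor-5$, taking $k=5$ if $n$ is even and $k=6$ if $n$ is odd.
\end{proof}

For Theorem~\ref{hard}, we show that any digraph can be encoded in a seed.

\begin{lemma}\label{encode}
Let $G$ be a digraph on $\{1,\dots,N\}$, with $N\ge2$. One can construct in polynomial time a seed $S$ on $N^2+N+1$ vertices that has a Hamilton path if and only if $G$ has a Hamilton path starting at $1$.
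\end{lemma}

\begin{proof}
The digraph $S$ has a vertex $u$, and vertices $x^v_0,\dots,x^v_N$ for each $v\in V(G)$. Set $m=N^2+N+1$. The edges of $S$ are
\begin{enumerate}
\item[(E1)] $x^v_{h+1}x^v_h$ for all $v$ and all $0\le h<N$,
\item[(E2)] $x^v_ix^v_h$ for all $v$ and all $0\le i<h\le N$,
\item[(E3)] $x^w_ix^v_h$ for all $w<v$, all $1\le i\le N$ and all $0\le h<N$,
\item[(E4)] $x^w_ix^v_N$ for all $w\ne v$ and all $1\le i\le N$,
\item[(E5)] $x^w_0x^v_N$ for all $wv\in E(G)$, and the edge $ux^1_N$.
\end{enumerate}

Let us check that $S$ is a seed. The vertex $u$ has out-degree $1$. Each $x^v_0$ has out-degree at least $N$ by (E2), and so does each $x^v_i$ with $i\ge1$, by (E1) and (E4). Thus (S1) holds for all $j\le N$.

Next, $u$ has in-degree $0$. For $h<N$, the vertex $x^v_h$ has in-degree $(v-1)N+h+1$, and these numbers run through $1,\dots,N^2$ exactly once. Each $x^v_N$ has in-degree at least $N^2$, by (E2) and (E4). So for each $0\le q\le N^2$, exactly $q$ vertices have in-degree less than $q$. Taking $q=m-j$, we see that (S2) holds for all $j\ge N+1$.

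Let $M$ be the split matching formed by the edges from (E1), ordered lexicographically by $(v,h)$. We claim that
\begin{equation}\label{Mrigid}
\text{$M$ is rigid.}
\end{equation}
Indeed, let $h<N$, and consider an in-neighbour of $x^v_h$ other than $x^v_{h+1}$. If it comes from (E3), it is the tail of an earlier edge of $M$. Otherwise it is some $x^v_i$ with $i<h$, and the path $x^v_hx^v_{h-1}\dots x^v_i$ consists of earlier edges of $M$. This proves~\eqref{Mrigid}.

Any Hamilton path of $S$ starts at $u$. By~\eqref{Mrigid} and Lemma~\ref{rigid}, it then traverses the paths $P_v=x^v_Nx^v_{N-1}\dots x^v_0$ in some order, beginning with $P_1$. For $w\ne v$, there is an edge from the last vertex of $P_w$ to the first vertex of $P_v$ if and only if $wv\in E(G)$. So the Hamilton paths of $S$ correspond exactly to the Hamilton paths of $G$ that start at $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{hard}]
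The problem is clearly in NP. It is NP-complete to decide whether a digraph $G$ has a Hamilton path starting at a given vertex~\cite{gj}. Given such an instance, let $S$ be the seed from Lemma~\ref{encode}, and let $m$ be its order. Apply Lemma~\ref{pad} with $k=m$ and $s=m^{\lceil1/\alpha\rceil}$.

The resulting digraph $D$ is admissible, has $n=2m+2s-1$ vertices, and is constructed in polynomial time. Since $n\ge s$, we have $m\le n^\alpha$, and so $s\ge\frac n2-m\ge\frac n2-n^\alpha$. Finally, $D$ is Hamiltonian if and only if $G$ has the required path.
\end{proof}

\section{Almost spanning cycles: The proof of Theorem~\ref{almost}}\label{secalmost}

\paragraph{Setting the constants.}
Given $\eta$, set $\rho=\frac\eta4$ and $\beta=\frac\eta4\rho^{2/\eta}$. Choose $\gamma$, $\varepsilon$ and $n_0$ with
$$\frac1{n_0}\ll\varepsilon\ll\gamma\ll\beta.$$
Let $D$ be an admissible, strongly $\eta n$-connected digraph on $n\ge n_0$ vertices.

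\paragraph{Finding a split matching.}
Apply Lemma~\ref{direg} with $d=\frac\gamma2$. Let $R$ be the reduced digraph, with $t$ clusters of size $m$, and let $M$, $O$ and $T$ be given by Lemma~\ref{konig} for~$R$. No edge of $D'$ goes from a cluster in $O$ to a cluster in $T$. So Lemma~\ref{sparse} applies to the unions of these two sets of clusters, with $q=\gamma n$, and gives $m(2t-|M|)\le(1+3\gamma)n$. As $mt\ge(1-\varepsilon)n$, it follows that
\begin{equation}\label{few}
m(t-|M|)\le4\gamma n.
\end{equation}

\paragraph{Reserving vertices.}
We use a random reservoir, as in~\cite{rrs}. By Menger's theorem, for any distinct $x,y\in V(D)$ there are at least $\eta n$ internally disjoint paths from $x$ to $y$. At least $\frac{\eta n}2$ of these are \emph{short}, meaning that they have at most $\frac2\eta$ inner vertices.

Put each vertex into a set $Z$ independently with probability $\rho$. For fixed $x$ and $y$, each short path has all its inner vertices in $Z$ with probability at least $\rho^{2/\eta}$, and these events are independent. By Chernoff's inequality and a union bound, we can fix $Z$ so that it contains at most $2\rho m$ vertices of each cluster, and
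\begin{equation}\label{res}
\parbox{0.85\linewidth}{for any distinct $x,y$ there are at least $\beta n$ internally disjoint short paths from $x$ to $y$ with all inner vertices in $Z$.}
\end{equation}
In each cluster, declare exactly $\lceil(1-2\rho)m\rceil$ vertices outside $Z$ to be \emph{free}. A vertex stops being free once we use it.

\paragraph{Covering with few paths.}
The split matching $M$ partitions $V(R)$ into cycles and $t-|M|$ paths. Let $Q$ be one of these cycles or paths. We proceed in rounds, starting a new round as long as each cluster of $Q$ has at least $\gamma m+1$ free vertices. In each round we follow $Q$ once, and choose a path that uses one free vertex from each cluster. If $Q$ is a cycle, each round continues the path from the previous round.

To see that this is possible, we always choose a vertex that is typical to the set of free vertices in the next cluster of $Q$, if there is a next cluster. At the start of a path we have at least $\gamma m$ candidates, and at any later step we have at least $(d-\varepsilon)\gamma m$. Both numbers exceed $\varepsilon m$, so some candidate is typical.

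In the end, fewer than $2\gamma m$ vertices of each cluster remain free. Each cycle $Q$ has produced one path of $D$, and each path $Q$ has produced at most $m$. By~\eqref{few}, we obtain at most $t+4\gamma n\le5\gamma n$ disjoint paths in $D-Z$. They cover at least
$$(1-2\rho-2\gamma)mt\ge(1-\eta)n$$
vertices.

\paragraph{Closing the cycle.}
Order these paths cyclically, and use~\eqref{res} to join the end of each path to the start of the next one. In total this takes at most $5\gamma n\cdot\frac2\eta<\beta n$ vertices of $Z$, so each connection can be chosen to avoid the earlier ones. We obtain a cycle of length at least $(1-\eta)n$, which proves Theorem~\ref{almost}.\qed

\section{Conclusion}\label{conclusion}

\paragraph{A P\'osa-type condition.}
Nash-Williams also conjectured a directed version of P\'osa's theorem (see~\cite{ko}). It states that a digraph on $n\ge3$ vertices is Hamiltonian if $d_i^+,d_i^-\ge i+1$ for all $i<\frac{n-1}2$ and, for odd $n$, also $d^+_{\lceil n/2\rceil},d^-_{\lceil n/2\rceil}\ge\lceil\frac n2\rceil$. We do not settle this weaker conjecture, as all our examples rely on the second alternatives in (i) and (ii).

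\paragraph{The longest cycle.}
We do not know whether the factor $\frac12$ in Theorem~\ref{short} is optimal. Does every admissible digraph on $n$ vertices have a cycle of length at least $\frac n2$? Does it always have a Hamilton path?

\paragraph{Small connectivity.}
Theorems~\ref{short} and~\ref{almost} leave a wide range of connectivities undecided. Perhaps strong $2$-connectivity already guarantees a cycle of length $(1-o(1))n$ in an admissible digraph, or even one that misses only a bounded number of vertices.

\begin{thebibliography}{99}

\bibitem{as}
Alon, N. and Shapira, A.,
Testing subgraphs in directed graphs,
{\em Journal of Computer and System Sciences}, {\bf 69} (2004), 354--382.

\bibitem{bt}
Bermond, J.-C. and Thomassen, C.,
Cycles in digraphs -- a survey,
{\em Journal of Graph Theory}, {\bf 5} (1981), 1--43.

\bibitem{ckko}
Christofides, D., Keevash, P., K\"uhn, D. and Osthus, D.,
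A semiexact degree condition for Hamilton cycles in digraphs,
{\em SIAM Journal on Discrete Mathematics}, {\bf 24} (2010), 709--756.

\bibitem{chvatal}
Chv\'atal, V.,
On Hamilton's ideals,
{\em Journal of Combinatorial Theory, Series B}, {\bf 12} (1972), 163--168.

\bibitem{dhk}
Dahlhaus, E., Hajnal, P. and Karpinski, M.,
On the parallel complexity of Hamiltonian cycle and matching problem on dense graphs,
{\em Journal of Algorithms}, {\bf 15} (1993), 367--384.

\bibitem{dirac}
Dirac, G. A.,
Some theorems on abstract graphs,
{\em Proceedings of the London Mathematical Society (3)}, {\bf 2} (1952), 69--81.

\bibitem{gj}
Garey, M. R. and Johnson, D. S.,
{\em Computers and Intractability: A Guide to the Theory of NP-Completeness}, Freeman (1979).

\bibitem{gh}
Ghouila-Houri, A.,
Une condition suffisante d'existence d'un circuit hamiltonien,
{\em Comptes Rendus de l'Acad\'emie des Sciences Paris}, {\bf 251} (1960), 495--497.

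\bibitem{ko}
K\"uhn, D. and Osthus, D.,
A survey on Hamilton cycles in directed graphs,
{\em European Journal of Combinatorics}, {\bf 33} (2012), 750--766.

\bibitem{kot}
K\"uhn, D., Osthus, D. and Treglown, A.,
Hamiltonian degree sequences in digraphs,
{\em Journal of Combinatorial Theory, Series B}, {\bf 100} (2010), 367--380.

\bibitem{nw}
Nash-Williams, C. St. J. A.,
Hamiltonian circuits, in
{\em Studies in Graph Theory, Part II}, MAA Studies in Mathematics {\bf 12} (1975), 301--360.

\bibitem{posa}
P\'osa, L.,
A theorem concerning Hamilton lines,
{\em Magyar Tud. Akad. Mat. Kutat\'o Int. K\"ozl.}, {\bf 7} (1962), 225--226.

\bibitem{rrs}
R\"odl, V., Ruci\'nski, A. and Szemer\'edi, E.,
A Dirac-type theorem for 3-uniform hypergraphs,
{\em Combinatorics, Probability and Computing}, {\bf 15} (2006), 229--251.

\bibitem{sz}
Stein, M. and Z\'arate-Guer\'en, C.,
Antidirected subgraphs of oriented graphs,
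{\em Combinatorics, Probability and Computing}, {\bf 33} (2024); arXiv:2212.00769.

\end{thebibliography}
\end{document}
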